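\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Which Capacities Admit Efficient, Truthful\\ and Envy-Free Mechanisms?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a capacitated allocation game, each agent values items additively but can use only a limited number of them. We ask when such a game has a mechanism that maximizes social welfare and is both truthful and envy-free.

Cohen, Feldman, Fiat, Kaplan and Olonetsky proved that there is one if all capacities are equal. Feldman and Lai proved that there need not be one otherwise. We give a necessary and sufficient condition for every number of agents, every number of items and every vector of capacities. In particular, $m\ge3$ agents with capacities $c_1\le\dots\le c_m$ have such a mechanism for every number of items if and only if $c_1=\dots=c_{m-1}$ and $c_m\le\frac{m}{m-1}c_1$.

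We also obtain the exact condition when capacities are private. For two agents a mechanism always exists, even on the whole class of gross substitutes valuations.
\end{abstract}

\section{Introduction}

We consider the allocation of $n$ items to $m$ agents with quasi-linear utilities. Agent $i$ has a nonnegative weight for each item and a capacity $c_i$. Her value for a bundle is the total weight of her best $c_i$ items in it. We look for mechanisms that are \emph{efficient} (they maximize the sum of values), \emph{incentive compatible} (IC), and \emph{envy-free} (EF).

An efficient IC mechanism must be a VCG mechanism. The only freedom is therefore the choice of a pivot term $h_i$ for each agent $i$, which may depend on the reports of the others. Clarke's choice is the optimal welfare without agent $i$. Leonard \cite{Leonard} showed that this choice is envy-free when every capacity is $1$. P\'apai \cite{Papai} showed that it is envy-free for superadditive valuations, and that no choice is envy-free for unrestricted valuations.

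Capacitated allocation games were introduced by Cohen, Feldman, Fiat, Kaplan and Olonetsky \cite{CFFKO}. Their main theorem is that under Clarke payments no agent envies an agent of smaller or equal capacity. Thus equal capacities admit an efficient IC$\cap$EF mechanism. They also gave mechanisms for two agents with public capacities, and for two agents and two items with private capacities. They asked what happens in the remaining cases.

Feldman and Lai \cite{FL} showed that some heterogeneous capacities admit no efficient IC$\cap$EF mechanism. They also gave mechanisms for two items and for binary weights. Goko et al.\ \cite{Goko} later gave one for matroid rank valuations. These results do not say which capacity vectors are feasible. In particular, they leave open whether three or more agents with unequal capacities can ever be served for arbitrary weights and arbitrarily many items.

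We answer these questions completely. Let $c_1\le\dots\le c_m$.

\begin{enumerate}
\item For $m\ge3$ and public capacities, an efficient IC$\cap$EF mechanism exists exactly when one of three explicit conditions on $m$, $n$ and the capacities holds (Theorem~\ref{thm:main}). The mechanisms are given in Section~\ref{sec:pos} and the matching impossibility in Section~\ref{sec:neg}.
\item Consequently, a mechanism exists for every $n$ if and only if $m\le2$, or $c_1=\dots=c_{m-1}$ and $c_m\le\frac m{m-1}c_1$. For all other capacities, a mechanism exists when $n\le c_1+c_2$ and does not exist when $n>3c_2$ (Corollary~\ref{cor:all}).
\item For two agents, a single mechanism works for all gross substitutes valuations, and so for private capacities and any number of items (Section~\ref{sec:two}).
\item For private capacities drawn from any given set, we again find the exact condition. If all capacities $1,\dots,n$ are possible, a mechanism exists if and only if $m\le2$ or $n\le2$ (Section~\ref{sec:private}).
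\end{enumerate}

Our pivot terms are values of fractional allocations of a \emph{reduced supply}. For capacities $(c,\dots,c,d)$, for instance, $h_i$ is the best welfare that the other agents can obtain if there are $c/d$ units of each item and each agent may take $c$ units. All our mechanisms are individually rational. When capacities differ they sometimes pay the agents, which is unavoidable by \cite[Theorem 4.1]{CFFKO}.

The positive proofs use LP duality, as Leonard's does, together with the lattice operations on dual solutions that go back to Shapley and Shubik \cite{SS}. The impossibility proofs add up chains of IC and EF constraints, following the negative-cycle approach of \cite{Interplay,FL}.

\section{Preliminaries}\label{sec:prelim}

Let $U=[n]$ be the set of items. The type of agent $i$ is a weight vector $w_i\in\R_{\ge0}^U$. Her capacity is an integer with $1\le c_i\le n$, since a larger capacity is equivalent to $n$. Capacities are public until Section~\ref{sec:two}. For a vector $y$ and a set $X$ we write $y(X)=\sum_{r\in X}y(r)$, and $y|_X$ is the vector that equals $y$ on $X$ and $0$ elsewhere. A scalar added to a vector is added to every coordinate, and $z^+=\max(z,0)$. The value of a bundle $X$ to agent $i$ is
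\[
v_i(X)=\max\{w_i(S): S\subseteq X,\ |S|\le c_i\}.
\]

An \emph{allocation} $M$ consists of disjoint bundles with $|M_i|\le c_i$. Allowing larger bundles changes nothing, since trimming every bundle to its owner's best $c_i$ items preserves all the properties below. Let $W(w)$ be the maximum of $\sum_iw_i(M_i)$, and call an allocation that attains it \emph{optimal}. A mechanism maps each profile $w$ to an allocation $M$ and payments $\pi_i\in\R$. It is
\begin{itemize}
\item \emph{efficient} if $M$ is always optimal;
\item \emph{IC} if no agent can increase her utility $v_i(M_i)-\pi_i$ by misreporting, whatever the others report;
\item \emph{EF} if $v_i(M_i)-\pi_i\ge v_i(M_j)-\pi_j$ for all $w,i,j$;
\item \emph{individually rational} (IR) if utilities are always nonnegative.
\end{itemize}

\noindent{\bf VCG mechanisms.}
A VCG mechanism selects an optimal allocation and charges $\pi_i=h_i(w)-\sum_{k\ne i}w_k(M_k)$, where the function $h_i$ does not depend on the type of agent $i$. Every VCG mechanism is IC. Conversely, if each agent's set of valuations is convex, as it is with public capacities, then every efficient IC mechanism is VCG \cite{Holmstrom}. The utility of agent $i$ is $W(w)-h_i(w)$. As observed in \cite{CFFKO}, agent $i$ does not envy agent $j$ if and only if
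\begin{equation}\label{eq:ef}
h_i(w)-h_j(w)\le w_j(M_j)-v_i(M_j).
\end{equation}

\noindent{\bf Prices.}
The bipartite $b$-matching polytope is integral. By LP duality, for every optimal $M$ there are numbers $\theta_k\ge0$ and $p(r)\ge0$ such that
\begin{equation}\label{eq:dual}
\begin{gathered}
w_k(r)\le\theta_k+p(r)\ \text{ for all $k,r$, with equality if } r\in M_k,\\
\theta_k=0\ \text{ if }|M_k|<c_k,\qquad p(r)=0\ \text{ if $r$ is unallocated.}
\end{gathered}
\end{equation}

\section{VCG with fractional pivot payments}\label{sec:pos}

The following is our main result.

\begin{theorem}\label{thm:main}
Let $m\ge3$ and $1\le c_1\le\dots\le c_m\le n$. Put $a=c_1$, $b=c_2$ and $d=c_m$. An efficient IC$\,\cap$EF mechanism exists if and only if at least one of the following holds:
\begin{align*}
\mathrm{(A)}\quad& c_1=\dots=c_{m-1}\quad\text{and}\quad \frac1a-\frac1d\le\frac1{\min(n,ma)};\\
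\mathrm{(B)}\quad& \max(d,\ 2n-2b)\le\max(b,\ 2a+2b-n);\\
\mathrm{(C)}\quad& \min(n-a,\ 2n-a-2b)\le\min(2a,\ an/d).
\end{align*}
When one exists, it can be taken to be IR and computable in polynomial time.
\end{theorem}

For example, capacities $(2,2,3)$ admit a mechanism for every $n$. For capacities $(1,1,2)$, $(1,2,2)$, $(2,3,3)$ and $(1,8,8)$, the largest feasible $n$ is $2$, $3$, $6$ and $12$, respectively. We will use the following immediate implications:
\begin{equation}\label{eq:ranges}
n\le a+b\ \Rightarrow\ \mathrm{(B)}\ \Rightarrow\ n\le2b,\qquad\qquad \mathrm{(C)}\ \Rightarrow\ n\le2a+b.
\end{equation}

\begin{corollary}\label{cor:all}
Let $m\ge3$ and $1\le c_1\le\dots\le c_m$. If $c_1=\dots=c_{m-1}$ and $c_m\le\frac m{m-1}c_1$, then an efficient IC$\,\cap$EF mechanism exists for every $n$. Otherwise there is one for $n\le c_1+c_2$, and there is none for $n>3c_2$ as soon as $n\ge\min(mc_1,\,3c_2+1)$ and {\rm(A)} fails for the capacities $\min(c_i,n)$. This last condition holds for all $n>3c_2$ if $c_1<c_{m-1}$, and for all $n\ge mc_1$ if $c_1=c_{m-1}$.
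\end{corollary}

\begin{proof}
Apply the theorem to the capacities $\min(c_i,n)$. The inequality $d\le\frac m{m-1}a$ survives this truncation and says that $1/a-1/d\le1/(ma)$, so the first hypothesis gives (A). For $n\le c_1+c_2$ condition (B) holds. For $n>3c_2$ both (B) and (C) fail, by \eqref{eq:ranges}. In that range (A) fails if $c_1<c_{m-1}$. If $c_1=c_{m-1}$, $c_m>\frac m{m-1}c_1$ and $n\ge mc_1$, then $\min(c_m,n)>\frac m{m-1}c_1$, so (A) fails again.
\end{proof}

Thus the bound $3c_2$ in item 2 of the introduction is to be read with one proviso: for capacities $(c,\dots,c,d)$, condition (A) can keep a mechanism available up to $n=cd/(d-c)$, which is less than $mc$ when $d>\frac m{m-1}c$.

The rest of this section proves that each of (A), (B) and (C) is sufficient. We first reduce \eqref{eq:ef} to four properties of the pivot terms, and then verify them for two kinds of pivot terms.

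\subsection{A criterion for no envy}

Fix a profile $w$, an optimal allocation $M$, prices $(\theta,p)$ as in \eqref{eq:dual}, and agents $i\ne j$. Choose $S\subseteq M_j$ with $|S|\le c_i$ and $w_i(S)=v_i(M_j)$. Put
\[
\sigma=|S|,\qquad R=M_i\cup S,\qquad T=M_i\cup M_j,\qquad K=\{k\ne i,j:\theta_k>0\}.
\]
Then $\sigma\le\min(c_i,c_j)$ and $|R|\le2c_i$. An agent with positive $\theta$ has a full bundle, so
\begin{equation}\label{eq:count}
\theta_i>0\quad\Rightarrow\quad |R|=c_i+\sigma\ \text{ and }\ c_i+\sigma+c(K)\le n.
\end{equation}
Let $F_i(y)$ be the value of $h_j$ when $w_i$ is replaced by $y$. Let $F_j(y)$ be the value of $h_i$ when $w_j$ is replaced by $y$.

\begin{lemma}\label{lem:crit}
Agent $i$ does not envy agent $j$ if the following hold.
\begin{enumerate}
\item[\rm(P1)] For $k\in\{i,j\}$, all vectors $y,z\ge0$ and all scalars $t\ge0$,
\[
F_k(y)\le F_k(y+z)\le F_k(y)+z(U)\quad\text{and}\quad F_k(y+t)\le F_k(y)+tc_k.
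\]
\item[\rm(P2)] $F_j(p)\le F_j(p|_T)$.
\item[\rm(P3)] $F_j(p|_R)\le F_i(p|_R)$.
\item[\rm(P4)] $F_i((p+\theta_i)|_R)\ge F_i(p|_R)+\sigma\theta_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $w_j\le p+\theta_j$, properties (P1)--(P3) give
\[
F_j(w_j)\le F_j(p)+c_j\theta_j\le F_j(p|_T)+c_j\theta_j\le F_i(p|_R)+p(M_j\setminus S)+c_j\theta_j.
\]
The vector $w_i$ equals $p+\theta_i$ on $M_i$ and is at most $p+\theta_i$ on $S$. So (P1) and (P4) give
\[
F_i(w_i)\ge F_i((p+\theta_i)|_R)-\bigl(p(S)+\sigma\theta_i-w_i(S)\bigr)\ge F_i(p|_R)-p(S)+w_i(S).
\]
Subtracting, $h_i(w)-h_j(w)\le p(M_j)+c_j\theta_j-w_i(S)=w_j(M_j)-v_i(M_j)$.
\end{proof}

\subsection{Conditions (A) and (B)}

Fix $\lambda\in(0,1]$ and numbers $g_k$ with $\lambda c_k\le g_k\le c_k$. Define
\begin{align}
h_i(w)&=\max\Bigl\{\sum_{k\ne i}w_k\cdot x_k:\ x\ge0,\ \ \sum_{k\ne i}x_k(r)\le\lambda\ \ \forall r,\ \ x_k(U)\le g_k\ \ \forall k\ne i\Bigr\}\label{eq:lp}\\
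&=\min\Bigl\{\sum_{k\ne i}g_k\eta_k+\lambda q(U):\ \eta,q\ge0,\ \ \eta_k+q(r)\ge w_k(r)\ \ \forall k\ne i,\ \forall r\Bigr\}.\notag
\end{align}
Every feasible $x$ is a fractional allocation of the original game. Hence $h_i\le W$, and the mechanism is IR.

\begin{lemma}\label{lem:lp}
With the pivot terms \eqref{eq:lp}, agent $i$ never envies agent $j$ provided that:
\begin{enumerate}
\item[\rm(i)] $\min(g_j,2\lambda c_i)\le g_i$;
\item[\rm(ii)] for every set $K$ of agents other than $i,j$ and every integer $0\le\sigma\le\min(c_i,c_j)$ with $c_i+\sigma+c(K)\le n$, we have
\[
\sigma\le g_i\qquad\text{and}\qquad\sigma+g(K)\le\lambda\,(c_i+\sigma+c(K)).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:crit}. Throughout, $k$ ranges over the agents other than $i$ and $j$. Property (P1) is clear from the primal program.

\emph{(P2).} Let $(\eta,q)$ be an optimal dual solution for $F_j(p|_T)$. Keep $\eta_j$, and set
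\[
q'(r)=\max(q(r),\,p(r)-\eta_j),\qquad \eta'_k=\min(\eta_k,\,\theta_k+\eta_j).
\]
This is feasible for $F_j(p)$. Indeed, $\eta_j+q'\ge p$, and $\eta_k'+q'$ is at least $\eta_k+q$ or at least $\theta_k+p$. We have $q'=q$ on $T$ and on the unallocated items. For $r\in M_k$ we have $q(r)\ge p(r)+\theta_k-\eta_k$, so
\[
q'(r)-q(r)\le(\eta_k-\theta_k-\eta_j)^+=\eta_k-\eta_k'.
\]
The objective therefore changes by at most $\sum_k(\lambda c_k-g_k)(\eta_k-\eta'_k)\le0$.

\emph{(P3).} Some optimal primal solution for $F_j(p|_R)$ gives agent $j$ nothing outside $R$. Her total is then at most $\min(g_j,2\lambda c_i)\le g_i$. Handing her share to agent $i$ gives a feasible solution for $F_i(p|_R)$ of the same value.

\emph{(P4).} We may assume $\theta_i>0$. Let $(\eta,q)$ be an optimal dual solution for $F_i((p+\theta_i)|_R)$. Put $\tau=(\theta_i-\eta_i)^+$ and $\psi(z)=\min(\tau,z^+)$, and set
\[
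\eta_i'=\eta_i-\theta_i+\tau,\qquad \eta_k'=\eta_k+\psi(\theta_k-\eta_k),\qquad q'(r)=q(r)-\psi(q(r)-p(r)).
\]
These numbers are nonnegative, and $\eta_i'+q'(r)\ge\eta_i-\theta_i+q(r)\ge p(r)$ on $R$. The function $\psi$ is nondecreasing and $1$-Lipschitz, so $\psi(z')-\psi(z)\ge\min(0,z'-z)$. Taking $z'=\theta_k-\eta_k$ and $z=q(r)-p(r)$ gives
\[
\eta_k'+q'(r)\ge\min(\eta_k+q(r),\ \theta_k+p(r))\ge w_k(r).
\]
So $(\eta',q')$ is feasible for $F_i(p|_R)$.

Let $t_k=\psi(\theta_k-\eta_k)\in[0,\tau]$, which vanishes for $k\notin K$. On $R$ we have $q-p\ge\theta_i-\eta_i$, so $q$ drops by $\tau$ there. On $M_k$ we have $q-p\ge\theta_k-\eta_k$, so $q$ drops by at least $t_k$ there. Using \eqref{eq:count}, $g_k\ge\lambda c_k$ and (ii), the objective drops by at least
\begin{align*}
&g_i(\theta_i-\tau)+\lambda(c_i+\sigma)\tau-\sum_{k\in K}(g_k-\lambda c_k)t_k\\
&\qquad\ge g_i(\theta_i-\tau)+\tau\bigl(\lambda(c_i+\sigma+c(K))-g(K)\bigr)\ \ge\ \sigma\theta_i.\qedhere
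\end{align*}
\end{proof}

With $\lambda=1$ and $g_k=c_k$, the pivot terms are Clarke's. Then (ii) always holds, and (i) holds when $c_i\ge c_j$. So the main theorem of \cite{CFFKO} is a special case of Lemma~\ref{lem:lp}.

\begin{proof}[Proof that {\rm(A)} is sufficient]
Take $\lambda=a/d$ and $g_k=a$ for all $k$. Condition (i) is trivial. In (ii) we have $\sigma\le\min(c_i,c_j)=a$. The number $s=(|K|+1)a+\sigma$ is at most $ma$, and $s\le c_i+\sigma+c(K)\le n$. Hence (A) gives $(1-\lambda)s\le a$, and
\[
\sigma+g(K)=s-a\le\lambda s\le\lambda(c_i+\sigma+c(K)).\qedhere
\]
\end{proof}

\begin{proof}[Proof that {\rm(B)} is sufficient]
Take $\lambda=1/2$, $g_1=a$, and for $k\ge2$
\[
g_k=\gamma:=\min\bigl(b,\ \tfrac12\max(b,\,2a+2b-n)\bigr).
\]
By (B) and $n\le2b$ we have $\gamma\ge\max(a,\,d/2,\,n-b)$. In particular, $\lambda c_k\le g_k\le c_k$ for all $k$. Condition (i) holds because $2\lambda c_1=g_1$, and $g_j\le g_i$ when $i\ge2$.

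In (ii), $\sigma\le a=g_1$ if $i=1$, and $\sigma\le n-b\le g_i$ otherwise. It remains to show that $\sigma+2g(K)\le c_i+c(K)$. This is clear if $K$ is empty. Any three capacities sum to more than $2b\ge n$, so the only other possibility is $K=\{k\}$.
\begin{itemize}
\item If $i,k\ge2$, then $\sigma=0$, and $2\gamma\le2b\le c_i+c_k$.
\item If $k=1$, then $\sigma+a\le n-c_i\le b\le c_i$, so $\sigma+2a\le c_i+c_k$.
\item If $i=1$, then $\sigma\le\min(a,n-a-b)$, so $2\gamma\le\max(b,2a+2b-n)\le a+b-\sigma$.\qedhere
\end{itemize}
\end{proof}

\subsection{Condition (C)}

Here we use pivot terms of a different form. Let $a\le b\le d\le n$ be positive integers that satisfy (C). Put $\lambda=\min(2a/n,\,a/d)$, and assume that
\begin{equation}\label{eq:Chyp}
n>a+b\qquad\text{and}\qquad\lambda\ge1/2.
\end{equation}
Then $\lambda<1$, and (C) can be written as
\begin{equation}\label{eq:Cre}
(1-\lambda)n\le\max(a,\ a+2b-n).
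\end{equation}
Assume that all capacities lie in $[b,d]$, except that one may equal $a$. Let $g_k=c_k$ if $n\ge2b$, and $g_k=\min(c_k,n-b)$ if $n<2b$. In both cases $a\le g_k\le c_k$. Define
\[
\phi_k(s)=\max\bigl(\min(\lambda s,a),\ \min(s/2,g_k)\bigr),\qquad \kappa_k(s)=\lambda s-\phi_k(s).
\]
The function $\phi_k$ is nondecreasing, $\lambda$-Lipschitz and at most $g_k$. It equals $\lambda s$ for $s\le a/\lambda=\max(n/2,d)$, and it is at least $a$ for larger $s$.

To define $h_i$, remove agent $i$. The \emph{margin} of agent $k$ on item $r$ is $\delta_k(r)=(w_k(r)-\max_{l\ne i,k}w_l(r))^+$. Set
\begin{equation}\label{eq:margin}
h_i(w)=\lambda\sum_{r}\max_{k\ne i}w_k(r)-\sum_{k\ne i}\int_0^\infty\kappa_k\bigl(|\{r:\delta_k(r)>t\}|\bigr)\,dt.
\end{equation}

Formula \eqref{eq:margin} is the value of a fractional allocation $x$. For each item, call the agents other than $i$ with the highest and second highest weights its \emph{leader} and \emph{runner-up}. Each agent $k$ sorts the items that she leads by decreasing margin, and takes $\phi_k(s)-\phi_k(s-1)$ units of the $s$-th one. The remainder of the $\lambda$ units of that item goes to its runner-up. However ties are broken, $h_i(w)=\sum_{k\ne i}w_k\cdot x_k$.

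The profiles compatible with a given choice of leaders, runners-up and orders form a closed polyhedral cone, on which $x$ is fixed. There are finitely many such cones. So along any segment $h_i$ is continuous and piecewise linear, with slopes given by such allocations $x$.

\begin{lemma}\label{lem:C}
Under these assumptions and for $m\ge3$, the VCG mechanism with the pivot terms \eqref{eq:margin} is EF and IR.
\end{lemma}

\begin{proof}
We again apply Lemma~\ref{lem:crit}.

\emph{(P1) and IR.} Clearly $0\le x_k(r)\le\lambda$. We claim that $x_k(U)\le c_k$. If some other agent leads more than $a/\lambda$ items, she takes at least $a$ of the $\lambda n\le2a$ units, and so $x_k(U)\le a$. Otherwise every other agent keeps all $\lambda$ units of each item that she leads, and so $x_k(U)\le\phi_k(n)\le c_k$. These bounds on the slopes give (P1). They also show that $x$ is a fractional allocation of the original game, so $h_i\le W$.

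\emph{(P2).} We lower agent $j$'s weights from $p$ to $p|_T$, and show that no term of \eqref{eq:margin} changes. Each item $r\notin T$ either has $p(r)=0$, or belongs to some $M_k$ with $k\ne i,j$ and $w_k(r)\ge p(r)$. So the maxima and the margins of $j$ do not change, and the margins of an agent $l\ne i,j$ change only on $M_l$.

Write $\delta_l$ and $\delta_l'$ for her margins before and after. We have $\delta_l\le\theta_l$ everywhere, and $\delta_l=\min(\theta_l,\delta_l')$ on $M_l$. For $t<\theta_l$, the sets $\{\delta_l>t\}$ and $\{\delta_l'>t\}$ therefore coincide. For $t\ge\theta_l$, both are subsets of $M_l$, and $\kappa_l$ vanishes on $[0,c_l]$.

\emph{(P3).} The expressions for $F_j(p|_R)$ and $F_i(p|_R)$ differ only in whether $\kappa_j$ or $\kappa_i$ is applied to the margins of $p|_R$. At most $2c_i$ of these margins are positive. For $s\le2c_i$ we have $\min(s/2,g_j)\le\min(s/2,g_i)$, and hence $\kappa_j(s)\ge\kappa_i(s)$.

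\emph{(P4).} By (P1) we may assume that $\theta_i>0$ and $\sigma\ge1$. Any three capacities sum to at least $2a+b\ge n$, so \eqref{eq:count} gives $|K|\le1$. Remove agent $j$, and give agent $i$ the weights $(p+t)|_R$ with $0<t<\theta_i$. The slope of $F_i$ in $t$ is $x_i(R)$. It suffices to show that $x_i(R)\ge\sigma$ whenever $p(r)+t\ne w_k(r)$ for all $r\in R$ and $k\ne i,j$, since this excludes only finitely many $t$.

Suppose that $i$ leads $s$ items of $R$. They are exactly the items on which her margin is positive, so she takes $\phi_i(s)$ units of them. If $s=|R|$, then
\[
x_i(R)=\phi_i(c_i+\sigma)\ge\min\bigl(\tfrac12(c_i+\sigma),\,g_i\bigr)\ge\sigma,
\]
because $\sigma\le\min(c_i,n-c_i)\le g_i$.

Now let $s<|R|$. An agent with $\theta_k=0$ has weights at most $p$. Hence $K=\{l\}$ for some $l$, and the other $|R|-s$ items of $R$ have leader $l$ and runner-up $i$. By \eqref{eq:count}, $\sigma\le n-a-b\le a$. So we are done if $\phi_i(s)\ge a$, and we may assume that $\phi_i(s)=\lambda s$.

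Agent $l$ has margin at least $\theta_l$ on each of the $c_l$ items of $M_l$, and margin less than $\theta_l$ on each item of $R$. She therefore takes at most $g_l-\phi_l(c_l)=g_l-\lambda c_l$ units from $R$. Using \eqref{eq:count},
\[
x_i(R)\ge\lambda(c_i+\sigma+c_l)-g_l\ge\sigma+(c_i+c_l-g_l)-(1-\lambda)n.
\]
Finally, $c_i+c_l-g_l\ge a$ always, and $c_i+c_l-g_l\ge a+b-(n-b)$ when $n<2b$. So \eqref{eq:Cre} gives $x_i(R)\ge\sigma$.
\end{proof}

\begin{proof}[Proof that {\rm(C)} is sufficient]
By Lemma~\ref{lem:C}, it is enough to show that (B) holds whenever (C) holds and \eqref{eq:Chyp} fails. For $n\le a+b$ this is \eqref{eq:ranges}. So let $s=n-a-b>0$ and $\lambda<1/2$. Since $n-a>n/2$, condition (C) says that
\[
a+2s=2n-a-2b\le\lambda n<n/2.
\]
Hence $3s<b-a$, which gives $2n-2b\le2a+2b-n$. Moreover, $(n-2s)(a+2s)=an+2s(b-s)\ge an$, so
\[
d\le\frac a\lambda\le\frac{an}{a+2s}\le n-2s=2a+2b-n.\qedhere
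\]
\end{proof}

Both \eqref{eq:lp} and \eqref{eq:margin} can be evaluated in polynomial time. This completes the positive part of Theorem~\ref{thm:main}.

\section{Heterogeneous capacities: the three conditions are necessary}\label{sec:neg}

Suppose that an efficient IC$\cap$EF mechanism exists. We will use profiles with many optimal allocations, so we first remove the dependence on tie-breaking.

\begin{lemma}\label{lem:ties}
There are real functions $h_i$, with $h_i$ independent of $w_i$ and $h_i(0)=0$, that satisfy \eqref{eq:ef} for all $i\ne j$, every profile $w$ and \emph{every} optimal allocation $M$.
\end{lemma}

\begin{proof}
The mechanism is VCG. Let $H_i$ be its pivot terms. By \eqref{eq:ef}, $|H_i(w)-H_j(w)|\le\sum_kw_k(U)$. Since $H_j$ ignores $w_j$, we can set the weight vectors to zero one at a time and conclude that each $H_i$ is bounded on bounded sets. Let $h_i$ be the lower semicontinuous envelope of $H_i$. It is finite, independent of $w_i$, and at most $H_i$.

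Fix $w$, an optimal $M$, and $i\ne j$. For $0<\epsilon<1$, let $y$ equal $w_j+\epsilon$ on $M_j$ and $(1-\epsilon)w_j$ elsewhere. Replacing $w_j$ by $y$ raises the weight of a bundle $X$ by at most $\epsilon|M_j|$. Equality holds only if $X\supseteq M_j$ and $y(X\setminus M_j)=0$. So every optimal allocation for $(y,w_{-j})$ gives agent $j$ such a bundle.

Choose $w^\nu_{-j}\to w_{-j}$ along which $H_j$ tends to $h_j(w)$. There are finitely many allocations, so for large $\nu$ the allocation selected at $(y,w^\nu_{-j})$ is optimal for $(y,w_{-j})$. Let $v_i^\nu$ be the valuation with weights $w_i^\nu$. Then \eqref{eq:ef} gives
\[
h_i(y,w^\nu_{-j})\le H_i(y,w^\nu_{-j})\le H_j(y,w^\nu_{-j})+y(M_j)-v_i^\nu(M_j).
\]
Let $\nu\to\infty$ and then $\epsilon\to0$. By lower semicontinuity, $h_i$ and $h_j$ satisfy \eqref{eq:ef} for $M$. At the zero profile all the $h_i$ are equal, and we subtract their common value.
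\end{proof}

Fix such functions. Setting the weights of some agents to zero yields functions with the same properties for the remaining agents. We use only the following case of \eqref{eq:ef}:
\begin{equation}\label{eq:step}
h_i(w)\le h_j(w)+w_j(M_j)-w_i(M_j)\qquad\text{if $M$ is optimal and }|M_j|\le c_i.
\end{equation}
Let $\one_X$ be the indicator vector of $X$, and write $\one_N$ for $\one_{[N]}$. Put
\[
\alpha(y)=h_m(y,\dots,y),\qquad \alpha_N=\alpha(\one_N).
\]
The proof compares upper and lower bounds on $\alpha_N$.

\begin{lemma}\label{lem:upper}
Let $1\le N\le\min(n,\ 2a+c_2+\dots+c_{m-1})$. If $y$ is supported on $[N]$, then $h_i(y,\dots,y)=\alpha(y)$ for all $i$. Moreover,
\[
\alpha_N\le\frac{aN}{\min(d,2a,N)}.
\]
\end{lemma}

\begin{proof}
For each $j$, all of $[N]$ can be allocated with $|M_j|\le a$. So the first claim follows from \eqref{eq:step}.

Let $S\subseteq[N]$ have size $s=\min(d,2a,N)$, and let $z=y+\one_S/s$. We show that $\alpha(z)\le\alpha(y)+a/s$. When every agent has weights $y$ or $z$, an allocation of all of $[N]$ is optimal if it gives $S$ to agents with weights $z$.

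Start from the profile $(z,\dots,z)$, and treat $l=2,\dots,m-1$ in turn. Allocate $[N]$ so that $S\subseteq M_m$ and $|M_l|\le a$. Since $w_1=w_l=z$, we have $h_1\le h_l$. Now change $w_l$ to $y$, which does not affect $h_l$. The allocation remains optimal and $M_1\cap S=\emptyset$, so $h_l\le h_1$ at the new profile. After all these steps,
\[
\alpha(z)\le h_1(z,y,\dots,y,z).
\]
At this profile, $[N]$ can be allocated so that $S\subseteq M_1\cup M_m$ and $|M_m|\le a$. Hence $h_1\le h_m$. Finally change $w_m$ to $y$. Then \eqref{eq:step} gives $h_m\le h_1+a/s$, and now $h_1=\alpha(y)$.

Starting from $y=0$, apply this bound successively to the $N$ cyclic intervals $S$ of length $s$ in $[N]$. Each item lies in $s$ of them, so we end at $\one_N$, and $\alpha_N\le Na/s$.
\end{proof}

\begin{lemma}\label{lem:lower}
If $c_1=\dots=c_{m-1}=a$ and $a\le N\le\min(n,ma)$, then $\alpha_N\ge N-a$.
\end{lemma}

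\begin{proof}
In the profile $w^l$, agents $1,\dots,l$ have weights $\one_N$ and the others have weights $0$. Let $1\le l\le m-1$. At $w^{l-1}$ agent $l$ may receive nothing, so $h_m(w^{l-1})\le h_l(w^{l-1})=h_l(w^l)$. At $w^l$ agent $m$ may receive exactly $s_l=\min(a,(N-la)^+)$ leftover items of $[N]$, so $h_l(w^l)\le h_m(w^l)-s_l$. Summing over $l$ gives $\alpha_N\ge\sum_ls_l=N-a$.
\end{proof}

The remaining bounds involve only three agents.

\begin{lemma}\label{lem:three}
Consider three agents with capacities $a\le b\le d$. Let $a+b\le N\le n$ and $\beta_N=h_3(0,\one_N,0)$. Then:
\begin{enumerate}
\item[\rm(i)] $\beta_N\ge\min(b,N-b)$.
\item[\rm(ii)] $\alpha_N\ge\beta_N+\min(a,N-a-b)$.
\item[\rm(iii)] If $b\le2a$ and $N\le2a+b$, then $\alpha_N\le2a$.
\item[\rm(iv)] If $d\ge2a$ and $N\le\min(2b,2a+b)$, then $\beta_N\ge\min(d,N)/2$.
\item[\rm(v)] If $2a+b<N\le a+2b$, then $\alpha_N\le\alpha_{N-1}$.
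\end{enumerate}
\end{lemma}

\begin{proof}
At the profile $(0,\one_N,0)$, agents $1$ and $3$ may both receive nothing. So $\beta_N=h_1(0,\one_N,0)$ as well.

(i) At the same profile, agent $3$ may receive $\min(b,N-b)$ leftover items of $[N]$. So $0=h_2\le h_3-\min(b,N-b)$.

(ii) At $(\one_N,\one_N,0)$, agent $3$ may receive $\min(a,N-a-b)$ leftover items of $[N]$. So $\beta_N=h_1\le h_3-\min(a,N-a-b)$, and $h_3=\alpha_N$.

In the tables below, each row lists a profile, an optimal allocation, and the resulting instance of \eqref{eq:step}. Consecutive rows can be chained, because their profiles differ at most in the weights of the agent whose pivot term links them.

(iii) We have
\[
\begin{array}{lll}
(\one_N,\one_{2a},\one_N)& M_1,M_2\text{ halves of }[2a],\ M_3=[N]\setminus[2a]& h_2\le h_1\\
(\one_N,\one_{2a},\one_N)& M_2=[b],\ M_1\cup M_3=[N]\setminus[b],\ |M_3|\le a\quad& h_1\le h_3\\
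(\one_N,\one_{2a},0)&\text{any}& h_3\le h_1+a\\
(\one_{2a},\one_{2a},0)& M_1,M_2\text{ halves of }[2a]& h_1\le h_2\\
(\one_{2a},0,0)&\text{any}& h_2\le h_1+a.
\end{array}
\]
The chain starts at $\alpha_N$, by Lemma~\ref{lem:upper}, and the last $h_1$ is $0$.

(iv) Let $e=\min(d,N)$, so that $\max(2a,b)\le e\le2a+b$. Let $y$ be supported on $[e]$, let $S\subseteq[e]$ have size $2a$, and put $z=y+\one_S/(2a)$. Then
\[
\begin{array}{lll}
(z,y,y)\quad& M_1,M_3\text{ halves of }S,\ M_2=[e]\setminus S\quad& h_1\le h_3-1/2\\
(z,y,z)&\text{the same}& h_3\le h_2.
\end{array}
\]
By Lemma~\ref{lem:upper}, this says that $\alpha(y)\le\alpha(z)-1/2$. Applying it to the $e$ cyclic intervals of length $2a$ in $[e]$ gives $\alpha_e\ge e/2$. Next, since $N-b\le b\le e$,
\[
\begin{array}{lll}
(\one_e,0,\one_e)& M_3=[e],\ M_1=M_2=\emptyset& h_2\le h_1\\
(0,0,\one_e)&\text{the same}& h_1\le h_2\\
(0,\one_N,\one_e)\quad& M_3=[N-b],\ M_2=[N]\setminus M_3\quad& h_2\le h_3.
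\end{array}
\]
This chain starts at $\alpha_e$ and ends at $\beta_N$.

(v) We have
\[
\begin{array}{lll}
(\one_N,\one_N,\one_N)&\text{any}& h_3\le h_2\\
(\one_N,\one_{N-1},\one_N)\quad& M_1\cup M_2\cup M_3=[N],\ N\in M_1,\ |M_3|\le b\quad& h_2\le h_3\\
(\one_N,\one_{N-1},0)&\text{any}& h_3\le h_1+a.
\end{array}
\]
So $\alpha_N\le\beta_{N-1}+a$, which is at most $\alpha_{N-1}$ by (ii).
\end{proof}

\begin{proof}[Proof of necessity in Theorem~\ref{thm:main}]
By \eqref{eq:ranges} we may assume that $n>a+b$. Keep only agents $1$, $2$ and $m$, and let $N=\min(n,2a+b)$. Note that $N>a+b\ge2a$. Parts (i) and (ii) of Lemma~\ref{lem:three} give
\begin{equation}\label{eq:low}
\alpha_N\ge\min(N-a,\ 2N-a-2b).
\end{equation}

\noindent{\bf Case $d<2a$.}
Lemma~\ref{lem:upper} and part (iii) give $\alpha_N\le\min(2a,aN/d)$. If $N=n$, this and \eqref{eq:low} give (C). Otherwise $N=2a+b<n$, and \eqref{eq:low} reads $\alpha_N\ge a+b$. It follows that $b=a$, $n>3a$ and $d\le3a/2$.

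Suppose that $f=c_{m-1}>a$. Apply Lemma~\ref{lem:three} instead to agents $1$, $m-1$ and $m$, with $N=3a+1$. Here $2f\le N\le2a+f$. Parts (i) and (ii) give $\alpha_N\ge N-a=2a+1$, which contradicts part (iii).

Hence $c_1=\dots=c_{m-1}$. Now use all $m$ agents and $N=\min(n,ma)$. Lemmas~\ref{lem:upper} and~\ref{lem:lower} give $N-a\le aN/d$, which is (A).

\medskip\noindent{\bf Case $d\ge2a$.}
Lemma~\ref{lem:upper} gives $\alpha_N\le N/2$. Since $N-a>N/2$, inequality \eqref{eq:low} forces $2N-a-2b<N-a$, that is, $N<2b$. By part (ii), $2\beta_N\le2a+2b-N$. Parts (i) and (iv) now give
\[
\max\bigl(2N-2b,\ \min(d,N)\bigr)\le2a+2b-N.
\]
The right-hand side is less than $N$, and it equals $\max(b,2a+2b-n)$. Thus $d\le\max(b,2a+2b-n)$. If $N=n$, then (B) follows.

Otherwise $N=2a+b$ is less than $N'=\min(n,2b)$. By parts (i) and (ii), and by repeated use of part (v),
\[
N'-b+a\le\alpha_{N'}\le\alpha_N\le a+b/2.
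\]
So $N'\le3b/2$. Hence $N'=n$ and $2n-2b\le b$, and (B) holds again.
\end{proof}

\section{2 agents, gross substitutes valuations}\label{sec:two}

In this section, valuations are monotone set functions with $v(\emptyset)=0$. Prices $p\ge0$ \emph{support} an allocation $M$ if unallocated items have price $0$ and each $M_k$ maximizes $v_k(X)-p(X)$ over all bundles $X$. For gross substitutes valuations, every optimal allocation has supporting prices \cite{KC,GS}. For capacitated valuations this also follows directly from \eqref{eq:dual}.

\begin{theorem}\label{thm:two}
For two agents with gross substitutes valuations, the VCG mechanism with
\[
h_i=\tfrac12\max_{X\subseteq U}\bigl(v_j(X)+v_j(U\setminus X)\bigr),\qquad\{i,j\}=\{1,2\},
\]
is EF and IR. In particular, two agents with private weights and private capacities have an efficient IC$\,\cap$EF mechanism for any number of items.
\end{theorem}

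\begin{proof}
The mechanism is IR because $h_i\le v_j(U)\le W$. Let $p$ support the selected allocation $M$, and put $u_k=v_k(M_k)-p(M_k)$. Then
\[
2h_i\le2u_j+p(U)=2u_j+p(M_i)+p(M_j),\qquad 2h_j\ge v_i(M_i)+v_i(M_j).
\]
Subtracting, and using $u_i\ge v_i(M_j)-p(M_j)$, we get
\[
2(h_i-h_j)\le2u_j+p(M_j)-u_i-v_i(M_j)\le2\bigl(v_j(M_j)-v_i(M_j)\bigr).
\]
This is the no-envy condition \eqref{eq:ef}.
\end{proof}

\section{3 or more agents, private capacities}\label{sec:private}

Now each agent reports her weights and also a capacity from a public set $C\subseteq[n]$. The case $|C|=1$ is that of equal capacities.

\begin{theorem}\label{thm:private}
Let $m\ge3$ and $|C|\ge2$, and put $a=\min C$ and $d=\max C$. An efficient IC$\,\cap$EF mechanism exists if and only if
\[
n\le2a,\qquad\text{or}\qquad n\le3a\ \text{ and }\ \frac1a-\frac1d\le\frac1n.
\]
When one exists, it can be taken to be IR.
\end{theorem}

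\begin{proof}
A mechanism for private capacities restricts to a mechanism for each public vector in $C^m$. Suppose that one exists and that $n>2a$. By \eqref{eq:ranges}, the vector $(a,\dots,a,d)$ violates (B), so it satisfies (A) or (C). If $n\le3a$, each of these gives $1/a-1/d\le1/n$. If $n>3a$, then (C) fails and (A) gives $d\le3a/2$. But then $n>2d$, and the vector $(a,d,\dots,d)$ violates all three conditions, a contradiction.

For the converse, it suffices to find envy-free pivot terms in which $h_i$ does not use the reported $c_i$.

If $n\le2a$, use \eqref{eq:lp} with $\lambda=1/2$ and $g_k=a$. Then $\lambda c_k\le g_k\le c_k$, and condition (i) of Lemma~\ref{lem:lp} is trivial. In condition (ii), $\sigma\le n-c_i\le a$. The second inequality there is clear for empty $K$. A nonempty $K$ forces $|K|=1$ and $\sigma=0$, and the inequality holds again.

If $2a<n\le3a$ and $1/a-1/d\le1/n$, use \eqref{eq:margin} with $b=a$. Condition (C) holds for these numbers, and it gives $\lambda n\ge n-a>n/2$. So Lemma~\ref{lem:C} applies to every vector in $C^m$. The term $h_i$ involves only $a$, $d$, $n$ and the reports of the other agents.
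\end{proof}

Taking $C=[n]$ and using Theorem~\ref{thm:two}, we obtain the answer to the question on private capacities in \cite{CFFKO}.

\begin{corollary}
If capacities are private and unrestricted, an efficient IC$\,\cap$EF mechanism exists if and only if $m\le2$ or $n\le2$.
\end{corollary}

\section{Conclusion and open problems}

We have determined when a capacitated allocation game has an efficient, truthful and envy-free mechanism, both for public and for private capacities. Some related questions remain.
\begin{enumerate}
\item When a mechanism exists and capacities differ, what is the smallest worst-case transfer to the agents, for weights in $[0,1]$?
\item When no mechanism exists, what is the smallest worst-case envy of an efficient truthful mechanism, for weights in $[0,1]$?
\item For three or more agents, which other subclasses of gross substitutes valuations admit envy-free pivot terms?
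\end{enumerate}

\end{document}
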